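\documentstyle[aps,preprint,eqsecnum]{revtex}
\begin{document}
\draft
\tighten
\title{McVittie's solution at and beyond $R=2m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressure of McVittie's solution diverges on the space-like surface $R=2m$. This singularity is known to be gravitationally weak along radial geodesics. We show that the space-time extends through it with a metric of class $C^{1,1/2}\cap W^{2,p}_{\rm loc}$ for every $p<2$, and that every causal geodesic reaching it continues uniquely. Both exponents are optimal, whatever the symmetry or field equations of the extension. These results hold for a class of metrics with vanishing lapse which need have no symmetry. We then solve Einstein's equations in $R<2m$. For a background with equation of state parameter $w>-1$ and Hubble function $H$, matter obeying the dominant energy condition can be attached if and only if $2mH\geq 1+w$. Where the inequality is strict, an explicit dust solution reaches down to $R=0$ without shell crossings.
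\end{abstract}

\section{Introduction}

McVittie's solution \cite{mcv}, for a mass $m>0$ in a flat Robertson-Walker background with scale factor $a(t)$, has the metric
\begin{equation}
g=-\left(\frac{1-m/2u}{1+m/2u}\right)^2dt^2+a^2\left(1+\frac{m}{2u}\right)^4(dr^2+r^2d\omega^2),\label{mcv}
\end{equation}
where $u=ra(t)>m/2$. The area radius is $R=u(1+m/2u)^2>2m$. We take $a$ to be smooth with $H=a_t/a>0$; the contracting case follows by time reversal. With cosmological constant $\Lambda$, the source is a shear-free perfect fluid with
\begin{equation}
8\pi\rho=3H^2-\Lambda,\qquad 8\pi p=-3H^2+\Lambda-2H_t\left(1-\frac{2m}{R}\right)^{-1/2}.
\end{equation}
The scalar curvature therefore diverges at $R=2m$ wherever $H_t\neq0$.

Singularities of this kind in shear-free fluids were studied by Sussman \cite{sussman}. Nolan showed that $R=2m$ is a space-like past boundary \cite{n2}, and that it is weak in Tipler's sense \cite{tipler} along radial causal geodesics \cite{n3}. He also showed in \cite{n3} that the conditions characterizing (\ref{mcv}) cannot hold in $R<2m$, and gave a tachyon fluid solution for that region. That paper leaves open whether the metric extends through $R=2m$, whether this surface carries data for a well posed initial value problem, and whether realistic matter can lie beyond it.

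Much of the later work concerns the black hole horizon at $t=\infty$ \cite{kkm,lake,n25}. In particular, Li \cite{li} has studied the optimal H\"older regularity of extensions across that null boundary when $\Lambda>0$. As for the past singularity, weakness along radial null geodesics has been checked in a special case of a spatially curved variant of (\ref{mcv}) \cite{curved}. Nolan \cite{n26} has found that matching to a flat Robertson-Walker region does not fully excise it. To our knowledge the three questions above have remained open.

We answer them here. For the first, spherical symmetry and the field equations play no part, and we use only the following hypotheses. Let $\hat M$ be an open subset of ${\bf R}\times S$, where $S$ is a 3-manifold with local coordinates $x^i$.
\begin{itemize}
\item[(i)] $N$ is a smooth function on $\hat M$ and $h_{ij}(t,x)$ is a Riemannian metric on the slices of constant $t$, also smooth on $\hat M$. Space-time is $M=\{N>0\}$, with $g=-N^2dt^2+h_{ij}dx^idx^j$.
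\item[(ii)] $\partial_th_{ij}=2NK_{ij}$, where $K_{ij}$ is smooth on $\hat M$.
\item[(iii)] $N_t>0$ on $\Sigma=\{N=0\}$.
\end{itemize}
A shear-free irrotational perfect fluid has $K=H(t)h$ in comoving coordinates. The hypotheses thus cover (\ref{mcv}), with $\Sigma=\{R=2m\}$. Wherever (iii) holds, they also cover the pressure singularities of the Stephani universes \cite{stephani}, which in general have no Killing vectors.

In Section II we construct an extension through $\Sigma$ of class $C^{1,1/2}\cap W^{2,p}_{\rm loc}$, $p<2$. In Section III we deduce that $\Sigma$ is weak along every causal geodesic, in the sense of Kr\'olak \cite{krolak} as well as that of Tipler. In Section IV we show that neither exponent can be improved.

In Section V we compute the Cauchy data of (\ref{mcv}) on $R=2m$ and solve Einstein's equations on the far side. Matter obeying the dominant energy condition can be attached exactly when $|H_t|\leq mH(3H^2-\Lambda)$, assuming $H_t<0$. For the usual backgrounds, a perfect fluid with finite positive density and pressure can be attached along the whole surface.

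\section{An extension through $R=2m$}

Assume (i)-(iii). The metric degenerates on $\Sigma$, but its connection does not. Pairing a smooth connection with a degenerate frame is a familiar device of first order gravity \cite{horowitz}; we use it to construct Gaussian coordinates based on the singular surface.

Let ${\cal E}$ be the vector bundle over $\hat M$ spanned by the spatial vectors $e_i=\partial_i$ and one further vector $n$, with fibre metric
\[ \langle n,n\rangle=-1,\qquad \langle n,e_i\rangle=0,\qquad\langle e_i,e_j\rangle=h_{ij}.\]
Define $\theta:T\hat M\to{\cal E}$ by $\theta(\partial_t)=Nn$ and $\theta(\partial_i)=e_i$. Over $M$ this is an isometry, and it carries the Levi-Civita connection of $g$ to
\begin{equation}
\begin{array}{ll}
\nabla_tn=(D^jN)e_j,\qquad&\nabla_te_i=N_i\,n+NK_i{}^je_j,\\
\nabla_in=K_i{}^je_j,&\nabla_ie_j=K_{ij}\,n+D_ie_j,
\end{array}\label{conn}
\end{equation}
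where $D$ is the connection of $h$ and $N_i=\partial_iN$. By (ii), these formulae define a smooth metric connection on all of $\hat M$. Its curvature $\Omega$ is therefore smooth. The absence of torsion reads $\nabla_X\theta(Y)=\nabla_Y\theta(X)$ for commuting vector fields $X,Y$.

With $t$ as parameter, a future-directed causal geodesic with tangent $U=U^0n+U^ie_i$ and affine parameter $\tau$ obeys
\begin{equation}
\frac{dx^i}{dt}=\frac{NU^i}{U^0},\qquad\nabla_{d/dt}U=0,\qquad\frac{d\tau}{dt}=\frac{N}{U^0}.\label{geo}
\end{equation}
This system is regular on $\Sigma$. By (iii), $\Sigma$ is locally a graph $t=t_0(x)$. Solve (\ref{geo}) from each point $(t_0(y),y)$ of $\Sigma$, with $U=n$ and $\tau=0$ there, and put $s=t-t_0(y)$. The curves leave $\Sigma$ with the transverse velocity $\partial_t$, so $(s,y)$ are smooth coordinates on a collar of $\Sigma$ in $\hat M$. The last equation of (\ref{geo}) gives $\tau=s^2b(s,y)$, with $b$ smooth and $b(0,y)=N_t/2>0$. Hence $\sigma=s\sqrt b$ may replace $s$ as a smooth coordinate, and $\tau=\sigma^2$. On $\Sigma$,
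\begin{equation}
\partial_\sigma=\sqrt{2/N_t}\;\partial_t,\qquad\partial_{y^i}=\partial_i-\frac{N_i}{N_t}\partial_t.\label{onS}
\end{equation}

Put $Z_i=\theta(\partial_{y^i})$, so that $Z_i=e_i$ on $\Sigma$. Since $\theta(\partial_\sigma)=2\sigma U$, we have
\[\nabla_\sigma Z_i=2\sigma\nabla_{y^i}U.\]
As $U$ is a unit vector, $\partial_\sigma\langle U,Z_i\rangle=0$, and so $\langle U,Z_i\rangle=0$ throughout. It follows that for $\sigma>0$,
\begin{equation}
g=-d\tau^2+\gamma_{ij}dy^idy^j,\qquad\partial_\sigma\gamma_{ij}=4\sigma k_{ij},\label{gauss}
\end{equation}
where $\gamma_{ij}=\langle Z_i,Z_j\rangle$ and $k_{ij}=\langle\nabla_{y^i}U,Z_j\rangle$. Both are symmetric and smooth in $(\sigma,y)$ across $\sigma=0$.

Write $\gamma_0=\gamma|_\Sigma$ and $k=k_0+\sigma k_1+O(\sigma^2)$. From (\ref{conn}) and (\ref{onS}),
\begin{equation}
(\gamma_0)_{ij}=h_{ij},\qquad(k_0)_{ij}=K_{ij}-\frac{N_iN_j}{N_t}.\label{data}
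\end{equation}
Since $\nabla_\sigma U=0$,
\begin{equation}
\partial_\sigma k_{ij}=\langle\Omega(\partial_\sigma,\partial_{y^i})U,Z_j\rangle+O(\sigma),\label{ricc}
\end{equation}
while (\ref{conn}) gives $\langle\Omega(\partial_t,\partial_i)n,e_j\rangle=\partial_tK_{ij}-NK_{il}K^l{}_j-D_iD_jN$. Therefore
\begin{equation}
k_1=\sqrt{2/N_t}\;B,\qquad B_{ij}:=(\partial_tK_{ij}-D_iD_jN)|_\Sigma.\label{B}
\end{equation}
Integrating (\ref{gauss}), we obtain
\begin{equation}
\gamma=\gamma_0+2\tau k_0+\tau^{3/2}F(\sqrt\tau,y),\qquad F(0,y)=\frac43k_1,\label{exp}
\end{equation}
with $F$ smooth. Since $\partial_\tau=(2\sigma)^{-1}\partial_\sigma$ and $\Omega$ is a smooth 2-form, every component of the Riemann tensor in the chart $(\tau,y)$ is $O(\tau^{-1/2})$. By (\ref{ricc}),
\begin{equation}
\langle\Omega(\partial_\tau,\partial_{y^i})U,Z_j\rangle=\frac{(k_1)_{ij}}{2\sqrt\tau}+O(1).\label{riem}
\end{equation}

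Now use $\tau$, rather than $\sigma$, as the coordinate across $\Sigma$. Attach a collar $\tau\leq0$ with metric $-d\tau^2+\gamma^-(\tau,y)$, where $\gamma^-$ is smooth and
\begin{equation}
\gamma^-=\gamma_0+2\tau k_0+O(\tau^2).\label{glue}
\end{equation}
For example, $\gamma^-=\gamma_0+2\tau k_0$ will do. By (\ref{exp}), the first derivatives of the resulting metric are H\"older continuous with exponent $1/2$ across $\tau=0$. Its second derivatives contain no surface term and are $O(|\tau|^{-1/2})$. We have proved the following.

\noindent{\bf Proposition 1:} {\em Under (i)-(iii), $(M,g)$ extends through all of $\Sigma$ with a metric which is locally of class $C^{1,1/2}\cap W^{2,p}$ for every $1\leq p<2$. In the extension, $\Sigma$ is a space-like hypersurface with smooth fundamental forms (\ref{data}). Any smooth metric inducing these forms may be attached on its past side.}

For (\ref{mcv}) we take $\hat M=\{u>0\}$ and $N=(2u-m)/(2u+m)$. Differentiation gives $K=Hh$ and $N_t=mH/R$, so (i)-(iii) hold. If $\xi$ is outward proper distance in a slice, then $R_\xi=N$ and $N_\xi=m/R^2$. The eigenvalues of the Hessian of $N$ are thus $-2mN/R^3$ and $mN/R^3$, and they vanish on $\Sigma$. On $\Sigma$ we have $r=m/2a(t)$, and we put $\ell=2m\ln r$, so that $d\ell=-2mH\,dt$. Equations (\ref{data}) and (\ref{B}) become
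\begin{equation}
\gamma_0=d\ell^2+4m^2d\omega^2,\qquad k_0=H\gamma_0-\frac{d\ell^2}{8m^2H},\qquad B=H_t\gamma_0.\label{mdata}
\end{equation}
Near its singularity, McVittie's metric therefore reads
\begin{equation}
g=-d\tau^2+\gamma_0+2\tau k_0+\frac{8H_t}{3\sqrt H}\,\tau^{3/2}\gamma_0+O(\tau^2).
\end{equation}
Since $\partial_\tau R=2mH>0$ on $\Sigma$, a spherically symmetric collar $\tau<0$ lies in $R<2m$. The isotropic coordinates miss this region because they continue to $\sigma<0$, where $\tau=\sigma^2$ is positive again.

\section{Gravitational strength along all causal geodesics}

We will make repeated use of a consequence of Gronwall's inequality. Suppose that a curve $c$ satisfies
\begin{equation}
\int|\Gamma|\,|\dot c|<\infty\label{gron}
\end{equation}
in some chart, where $\Gamma$ denotes the Christoffel symbols and the norms are Euclidean. Then the component matrix of a parallel frame along $c$ is bounded, has bounded inverse, and tends to an invertible limit at the end of $c$.

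Fix $q\in\Sigma$, with $y(q)=0$, and a small half-box ${\cal U}=\{0<\tau<\epsilon,\ |y|<\epsilon\}$. In ${\cal U}$ the Christoffel symbols are bounded and causal curves obey $|dy/d\tau|\leq C$. So (\ref{gron}) holds for every causal curve in ${\cal U}$.

Consider any causal geodesic with past endpoint $q$. Its tangent has a non-zero causal limit, so $d\tau/d\lambda$ has a finite positive limit, $\lambda$ being an affine parameter. We may take $\lambda=0$ at $q$. The curvature components in a parallel frame are then $O(\lambda^{-1/2})$, and so are integrable.

The Jacobi fields orthogonal to the geodesic which vanish at $\lambda_1>0$ (taken modulo the tangent in the null case) are described by a matrix $X$ with
\[ \ddot X+{\cal R}X=0,\qquad X(\lambda_1)=0,\qquad\dot X(\lambda_1)=I,\]
where ${\cal R}=O(\lambda^{-1/2})$ is the tidal matrix. Since ${\cal R}$ is integrable, $X$ and $\dot X$ have finite limits at $\lambda=0$. One integration gives $\sup|\dot X-I|\leq C\lambda_1^{3/2}\sup|\dot X|$. For small $\lambda_1$ we conclude that, uniformly on $[0,\lambda_1]$,
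\[\dot X=I+O(\lambda_1^{3/2}),\qquad X=(\lambda-\lambda_1)\left(I+O(\lambda_1^{3/2})\right).\]
The volume $|\det X|$ thus increases all the way from $\lambda_1$ to $\Sigma$. It has a finite non-zero limit there, and its logarithmic derivative has a finite limit. Neither Tipler's condition nor Kr\'olak's limiting focusing condition is met.

Finally, in the extension of Section II the Christoffel symbols and their $y$-derivatives are continuous. With $\tau$ as parameter, causal geodesics obey an equation $y''=f(\tau,y,y')$, where $f$ is continuous and locally Lipschitz in $(y,y')$. The Picard-Lindel\"of theorem applies, and we have the following result.

\noindent{\bf Proposition 2:} {\em Under (i)-(iii), $\Sigma$ is weak in the senses of both Tipler and Kr\'olak along every causal geodesic which ends on it. Each such geodesic has a unique continuation in each of the extensions of Proposition 1.}

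Similar behaviour is known for sudden singularities of Robertson-Walker universes \cite{fjl}, where Gaussian coordinates are available from the outset.

\section{Optimal regularity}

The term $\tau^{3/2}$ in (\ref{exp}) might conceivably be removed by other coordinates, or by a different extension. We show that this is impossible where $B\neq0$. The method of comparing two extensions by parallel frames is taken from Chru\'sciel \cite{chrusciel} and Sbierski \cite{sb1}, and the first step below is a version of their uniqueness results. The loop argument is in the spirit of \cite{sb2}. For obstructions in Sobolev classes at null singularities, see \cite{cs}.

By an {\em extension} we mean a smooth isometric embedding $\iota$ of $(M,g)$ in a smooth 4-manifold with a continuous Lorentzian metric $\tilde g$. It {\em passes through} $q\in\Sigma$ if there is a causal curve $c$ in $M$, with past endpoint $q$, such that $\iota\circ c$ has a corresponding endpoint $\tilde q$. Given such an extension, choose coordinates $z^\mu$ on a closed cube $Q$ centred at $\tilde q$, in which $\tilde g$ is so close to the Minkowski metric that $\tilde g_{00}\leq-1/4$ and causal vectors obey $|dz|\leq2|dz^0|$.

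Write $y^a=(\tau,y^i)$, and let $A^\mu_a=\partial z^\mu/\partial y^a$ be the Jacobian of $\iota$ on ${\cal U}\cap\iota^{-1}(Q)$. The transformation law for Christoffel symbols is
\begin{equation}
\partial_bA^\mu_c=A^\mu_a\Gamma^a_{bc}-\tilde\Gamma^\mu_{\nu\kappa}A^\nu_bA^\kappa_c.\label{trans}
\end{equation}

Suppose first that $\tilde g$ is $C^1$. The end of $c$ satisfies (\ref{gron}) in both charts. Since $A$ takes the components of a parallel frame in one chart to those in the other, it is bounded along the end of $c$. While $\iota$ remains in $Q$, (\ref{trans}) gives $|\partial A|\leq C(|A|+|A|^2)$. Hence there is a $\delta_0>0$ with the following property: on any straight segment in ${\cal U}$ of length at most $2\delta_0$, starting from a point of $c$ close to $q$, $A$ is uniformly bounded and $\iota$ remains in $Q$.

These segments cover the half-ball of radius $\delta_0$ about $q$. On it $A$ and $\partial A$ are bounded, so $\iota$ and $A$ extend continuously to $\tau=0$. By (\ref{trans}), so does $\partial A$. The relation $g=A^T\tilde gA$ shows that $A(q)$ is invertible. By Whitney's extension theorem and the inverse function theorem, we obtain:

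\noindent{\bf Lemma:} {\em In any $C^1$ extension passing through $q$, the coordinates $(\tau,y)$ extend to a $C^2$ chart about $\tilde q$ which is smooth for $\tau\neq0$.}

From now on let $B(q)\neq0$. After a linear change of the $y^i$ and a reduction of $\epsilon$, $(k_1)_{11}$ is bounded away from zero on ${\cal U}$.

Suppose that $\tilde g$ is $C^{1,\alpha}$ with $1/2<\alpha\leq1$. Integrate (\ref{trans}) around the boundary of the square $0\leq\tau,y^1\leq\delta$, $y^2=y^3=0$. The left side gives zero. The last term is of class $C^{0,\alpha}$, so it contributes $O(\delta^{1+\alpha})$. Replacing $A$ by $A(q)$ in the remaining term introduces an error $O(\delta^2)$. Therefore
\[\oint\Gamma^a_{bc}\,dy^b=O(\delta^{1+\alpha}).\]
On the other hand, $\Gamma^\tau_{\tau1}=0$ and $\Gamma^\tau_{11}=k_{11}$, so that
\[\oint\Gamma^\tau_{b1}\,dy^b=\pm\int_0^\delta\left(k_{11}|_{\tau=\delta}-k_{11}|_{\tau=0}\right)dy^1=\pm(k_1)_{11}(q)\,\delta^{3/2}+O(\delta^2).\]
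These two estimates are incompatible as $\delta\to0$.

Suppose instead that $\tilde g$ is continuous and in $W^{2,2}_{\rm loc}$. The Lemma is no longer available. By the Sobolev inequality $\tilde\Gamma\in L^4(Q)$, and so the Riemann tensor $\widetilde{\rm Riem}$ is in $L^2(Q)$. Take a point $x$ of $c$ close to $q$, and a small 3-disc $\Delta\subset\iota({\cal U})$ about $\iota(x)$ on which $z^0$ is constant. Reversing $z^0$ if necessary, we may assume that $\partial/\partial z^0$ is future-directed on $\Delta$.

From each point of $\Delta$, follow the line of decreasing $z^0$ for as long as it remains in $\iota(M)\cap Q$. Its preimage is a past-directed time-like curve, which stays in ${\cal U}$ because it starts close to $q$. By (\ref{gauss}) its proper length is at most the initial value of $\tau$, so the coordinate length of the line is at most twice that value. If $x$ is close enough to $q$, the line therefore stops at an interior point of $Q$, and this point is not in $\iota(M)$. The preimage then has no endpoint in $M$, and so $\tau\to0$ along it.

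By Fubini's theorem, one of these lines satisfies
\begin{equation}
\int|\tilde\Gamma|\,d\zeta<\infty,\qquad\int|\widetilde{\rm Riem}|^2\,d\zeta<\infty,\label{fub}
\end{equation}
where $\zeta$ is the coordinate distance from the stopping point. This line obeys (\ref{gron}) in both charts, so $A$ and $A^{-1}$ are bounded along it. In particular $\tau\leq C\zeta$. From (\ref{riem}) and the tensor transformation law, for small $\zeta$,
\[|\widetilde{\rm Riem}|^2\geq\frac{C_1}{\tau}\geq\frac{C_2}{\zeta},\qquad C_1,C_2>0.\]
This contradicts (\ref{fub}), and we have established the following.

\noindent{\bf Proposition 3:} {\em Assume (i)-(iii), and let $B(q)\neq0$. No extension passing through $q$ is of class $C^{1,\alpha}$ with $\alpha>1/2$, or of class $C^0\cap W^{2,2}_{\rm loc}$. For McVittie's solution this applies at every point of $R=2m$ at which $H_t\neq0$.}

\section{Matter in $R<2m$}

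We now specialize to (\ref{mcv}) and label the spheres of $\Sigma$ by $t$. Suppose that a smooth solution of Einstein's equations with Cauchy data (\ref{mdata}) is attached along the part of $\Sigma$ given by an open interval $I$ of values of $t$. We call the result a {\em continuation over} $I$.

By Proposition 1, the Einstein tensor of a continuation is in $L^p_{\rm loc}$ for $p<2$. The field equations thus hold in the sense of distributions, with no surface layer. The components $T^{\tau a}$ are given by the constraint equations on the slices of constant $\tau$, and so are continuous across $\Sigma$. Hence $\nabla_aT^{ab}=0$ also holds weakly.

The energy density $\mu$ and momentum density $J$ on $\Sigma$ are fixed by the constraints
\begin{equation}
16\pi\mu={\rm Scal}(\gamma_0)+({\rm tr}\,k_0)^2-|k_0|^2-2\Lambda,\qquad 8\pi J=d\,{\rm tr}\,k_0-{\rm div}\,k_0.\label{constr}
\end{equation}
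With ${\rm Scal}(\gamma_0)=1/2m^2$ and (\ref{mdata}), these give
\begin{equation}
8\pi\mu=3H^2-\Lambda,\qquad8\pi J=2\,dH=-\frac{H_t}{mH}\,d\ell.\label{muJ}
\end{equation}
The fluid velocity tends to the normal of $\Sigma$, but the divergent pressure leaves behind a finite momentum density. The inequality $|J|\leq\mu$ reads
\begin{equation}
|H_t|\leq mH(3H^2-\Lambda).\label{dec}
\end{equation}

Condition (\ref{dec}) is necessary for the dominant energy condition, even without symmetry and even if the curvature is unbounded on both sides of $\Sigma$. Take any $C^1$ extension passing through $q$, and use the chart of the Lemma. Suppose that $\tilde g$ is $C^2$ and obeys the dominant energy condition for $\tau<0$. Near $q$ the slices $\tau=-\delta$ are space-like. As $\delta\to0$, their metrics tend to $\gamma_0$ in $C^1$ and their second fundamental forms tend to $k_0$ uniformly.

After multiplication by the volume element, each right side in (\ref{constr}) is a coordinate divergence plus a remainder, both built continuously from $\gamma,\partial\gamma$ and $k$. The densities $\mu_\delta$ and $J_\delta$ on these slices therefore converge to $\mu$ and $J$ as distributions. For a smooth vector field $V$ with $|V|_{\gamma_0}<1$, we have $J_\delta(V)\leq\mu_\delta$ near $q$ for small $\delta$. In the limit $J(V)\leq\mu$, which gives (\ref{dec}) at $q$.

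For the converse we use a simple test. A spherically symmetric solution, with $R$ increasing to the future, induces the data (\ref{mdata}) on $R=2m$ provided that on this surface
\begin{equation}
g|_{R=2m}=4m^2(H^2dt^2+d\omega^2),\qquad g^{ab}R_{,a}R_{,b}=-4m^2H^2,\qquad8\pi\mu=3H^2-\Lambda.\label{test}
\end{equation}
Indeed, the second condition says that the angular eigenvalue of the second fundamental form is $H$. Since $H\neq0$, the first of (\ref{constr}) then fixes the radial eigenvalue.

Suppose that $H_t<0$ and that (\ref{dec}) holds on $I$. Put
\[E_0(t)=m+\frac43m^3(3H^2-\Lambda),\qquad E(t,R)=E_0+2m^2(R-2m)\left(3H^2-\Lambda+\frac{H_t}{mH}\right),\]
and consider the generalized Vaidya metric \cite{wangwu}
\[g=g_{(2)}+R^2d\omega^2,\qquad g_{(2)}=-\left(1-\frac{2E}{R}-\frac{\Lambda R^2}{3}\right)dt^2-2\,dt\,dR.\]
As $E_{RR}=0$, its source is given by $4\pi R^2T=-E_t\,dt^2-E_R\,g_{(2)}$. Here $E_R\geq0$ by (\ref{dec}), and $E_t=8m^3HH_t<0$ on $R=2m$. Near that surface both terms obey the dominant energy condition. The first two conditions of (\ref{test}) are immediate. The third follows from
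\[8\pi\mu=\frac{1}{2m^2}\left(-\frac{E_t}{4m^2H^2}+E_R\right)=3H^2-\Lambda.\]

When (\ref{dec}) is strict we may instead prescribe a perfect fluid with $p=c_s^2\rho$, $0<c_s<1$. If $v$ is its outward radial velocity relative to the normal of $\Sigma$, we need
\[\mu=\rho\,\frac{1+c_s^2v^2}{1-v^2},\qquad\frac{J_\ell}{\mu}=\frac{(1+c_s^2)v}{1+c_s^2v^2}.\]
The last expression is a diffeomorphism of $(-1,1)$ onto itself. So (\ref{muJ}) determines unique smooth functions $v$ and $\rho>0$ for which the constraints hold. Smooth data of this kind for the Einstein-Euler equations have a smooth local Cauchy development, unique up to isometry \cite{cb}. Its past half is the required continuation. Collecting these results, we have:

\noindent{\bf Proposition 4:} {\em (a) If a $C^1$ extension passing through $q\in\Sigma$ is $C^2$ and obeys the dominant energy condition on the past side of $\Sigma$, then (\ref{dec}) holds at $q$.}

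\noindent{\em (b) If $H_t<0$ on $I$, a continuation over $I$ whose added region obeys the dominant energy condition exists if and only if (\ref{dec}) holds on $I$.}

\noindent{\em (c) If (\ref{dec}) is strict on $I$, then for each $0<c_s<1$ there is a locally unique continuation over $I$ by a perfect fluid with $p=c_s^2\rho>0$.}

For dust the continuation is explicit. Let $H_t<0$, let (\ref{dec}) be strict on $I$, and define positive functions $\chi,W,\nu$ of $t$ by
\begin{equation}
\tanh\chi=\frac{-H_t}{mH(3H^2-\Lambda)},\qquad W=2mH\sinh\chi,\qquad\nu=\frac{4m^3H(3H^2-\Lambda)}{\cosh\chi}.\label{chi}
\end{equation}
Then $dE_0/dt=-\nu W$. The Lema\^{\i}tre-Tolman-Bondi solution \cite{pk} with shell label $t$, proper time $T$ and free functions $W,E_0$ is
\[g=-dT^2+\frac{R_t^2}{W^2}dt^2+R^2d\omega^2,\qquad R_T=\sqrt P,\qquad4\pi\rho R^2R_t=\frac{dE_0}{dt},\]
where
\begin{equation}
P=W^2-1+\frac{2E_0}{R}+\frac{\Lambda R^2}{3}=W^2+\left(\frac{2m}{R}-1\right)+P_0,\label{P}
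\end{equation}
\[P_0=H^2R^2+\frac{(8m^3-R^3)(3H^2-\Lambda)}{3R}.\]
Note that $P>P_0>0$ for $0<R\leq2m$. We choose the remaining free function, the origin of time on each shell, by setting
\[T(t,R)=\int W\,dt-\int_R^{2m}P(t,x)^{-1/2}dx.\]
At fixed $R$ this gives $T_t=WY$, where
\begin{equation}
Y(t,R)=1+\int_R^{2m}\left(W_t-\frac{\nu}{x}\right)P(t,x)^{-3/2}dx.\label{Y}
\end{equation}
At fixed $T$ we then have $R_t=-WY\sqrt P$. In the coordinates $(t,R)$ the solution is
\begin{equation}
g=-\left(\frac{dR}{\sqrt P}+WY\,dt\right)^2+PY^2dt^2+R^2d\omega^2,\qquad4\pi\rho=\frac{\nu}{R^2Y\sqrt P}.\label{ltb}
\end{equation}

On $R=2m$ we have $Y=1$, $P-W^2=4m^2H^2$ and $\sqrt P=2mH\cosh\chi$. Since $g^{ab}R_{,a}R_{,b}=W^2-P$, the first two conditions of (\ref{test}) hold. The Lorentz factor of the dust relative to the normal is $\sqrt P/2mH=\cosh\chi$, so $8\pi\mu=8\pi\rho\cosh^2\chi=3H^2-\Lambda$. This is the third condition.

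Shell crossings are the zeros of $Y$. To exclude them we use the identity
\[\frac{\partial}{\partial R}\left(\frac{R}{\sqrt{P_0}}\right)=\frac{4m^3(3H^2-\Lambda)}{RP_0^{3/2}}.\]
Together with $P>P_0$ and $P_0(t,2m)=4m^2H^2$, it yields
\[\nu\int_R^{2m}\frac{dx}{xP^{3/2}}\leq\frac{H}{\cosh\chi}\left(\frac1H-\frac{R}{\sqrt{P_0}}\right)<\frac{1}{\cosh\chi}.\]
So if $W_t\geq0$, then $Y>1-1/\cosh\chi>0$ throughout $0<R\leq2m$. As $R\to0$ we have $P\sim2E_0/R$. Hence $Y$ remains bounded and $\rho\to\infty$, and each shell reaches $R=0$ at a finite proper time in the past.

Suppose that the background has a constant equation of state parameter $w>-1$, so that $H_t=-\frac12(1+w)(3H^2-\Lambda)<0$. Then (\ref{dec}) becomes $2mH\geq1+w$, and (\ref{chi}) gives
\[\tanh\chi=\frac{1+w}{2mH},\qquad W=(1+w)\cosh\chi.\]
Since $H$ decreases, $W$ increases, and the estimate above applies.

The same solution can be used where (\ref{dec}) fails. Let $\Lambda\geq0$, and let the background density and pressure obey $-\rho_b<p_b\leq\rho_b$, that is, $0<-H_t\leq3H^2-\Lambda$. Construct (\ref{ltb}) with $\Lambda'=-3/m^2$ in place of $\Lambda$. This is possible for all $t$, because
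\[\tanh\chi\leq\frac{mH}{1+m^2H^2}\leq\frac12.\]
With respect to the true constant $\Lambda$, the source is a perfect fluid of constant pressure $p=(\Lambda+3/m^2)/8\pi$. Its density on $\Sigma$ is given by
\[8\pi\rho=3H^2-\Lambda-\frac{H_t^2}{3H^2(1+m^2H^2)}\geq(3H^2-\Lambda)\frac{m^2H^2}{1+m^2H^2}>0.\]
Both $\rho$ and $Y$ remain positive on a collar of $\Sigma$. This completes the proof of our last result.

\noindent{\bf Proposition 5:} {\em (a) Let the background have positive density and constant $w>-1$, with any $\Lambda$, and let $I=\{t:2mH>1+w\}$. Then the dust solution (\ref{ltb}) is a continuation over $I$. It is smooth and has positive density on all of $\{t\in I,\ 0<R\leq2m\}$, and its flow lines originate in a density singularity at $R=0$.}

\noindent{\em (b) If $\Lambda\geq0$ and $-\rho_b<p_b\leq\rho_b$, McVittie's solution has a continuation across the whole of $R=2m$ by a perfect fluid with finite positive density and pressure.}

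\section{Discussion}

In the extensions constructed here, $R=2m$ is a space-like hypersurface with smooth Cauchy data, and freely falling particles and light cross it. The pressure still diverges on its future side, like the inverse square root of proper time. Proposition 3 shows that this rate fixes the best possible regularity. In particular, the solution just fails to be extendible in $C^0\cap W^{2,2}_{\rm loc}$.

These results are consistent with the non-existence result of \cite{n3}, which concerns interiors obeying the same local conditions as the exterior. The tachyon fluid proposed there has
\[g^{ab}R_{,a}R_{,b}=1-\frac{2m}{R}+\frac14\alpha_t^2R^2\]
for a function $\alpha(t)$. This is non-negative at $R=2m$, whereas (\ref{test}) requires a negative value. That solution is therefore not a continuation in the sense of Section V.

The fluid of (\ref{mcv}) has no barotropic equation of state when $H_t\neq0$, so the matter model beyond $\Sigma$ has to be supplied, and the exterior alone does not select an interior. It does restrict the choice. In a dust background, for example, the dominant energy condition can be met only while $1/H\leq2m$. If $w\geq0$ and $0\leq\Lambda<1/9m^2$, then $2mH$ eventually falls below $1+w$, and the condition must fail just beyond the late part of $\Sigma$.

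A further question in \cite{n3} is whether the singularity persists in more general embeddings of the Schwarzschild field in a fluid. We have not addressed its dynamical stability. Propositions 1-3 do show that wherever a singularity satisfying (i)-(iii) occurs with $B\neq0$, with or without shear or symmetry, it has the same strength and the same optimal regularity as McVittie's.

\end{document}
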